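# A short proof of anomalous dissipation by transport noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agresti proved that viscosity-dependent transport noise of arbitrarily small intensity causes anomalous dissipation, both of enstrophy for the 2D Navier–Stokes equations and of energy for passive scalars. His proof combines stochastic Meyers estimates with a scaling limit. We prove both results by applying Itô's formula to one quadratic functional. No limit equation, compactness argument or regularity estimate is needed. The same computation gives an explicit noise, allows all $L^2$ data, yields the optimal constant, and works down to noise frequencies of order $\nu^{-1/2}$.

## 1. Setting and result

We use the setting of [1, Section 2]. Let $\mathbb T^d=(\mathbb R/\mathbb Z)^d$ with $d\ge2$, and put $c_d=d/(d-1)$. The norm and inner product of $L^2(\mathbb T^d)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

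For $k\in\mathbb Z^d\setminus\{0\}$, let $(a_{k,\alpha})_{\alpha=1}^{d-1}$ be an orthonormal basis of $k^\perp$ with $a_{-k,\alpha}=a_{k,\alpha}$. Put $\sigma_{k,\alpha}=a_{k,\alpha}e^{2\pi i k\cdot x}$. Let $W^{k,\alpha}$ be complex Brownian motions whose real and imaginary parts are independent standard Brownian motions. They are independent apart from the relation $W^{-k,\alpha}=\overline{W^{k,\alpha}}$.

Call a real sequence $\theta=(\theta_k)_{k\neq0}$ *admissible* if it has finite support, depends only on $|k|$, and satisfies $\sum_k\theta_k^2=1$. Its lowest frequency is
$$M=M(\theta)=\min\{|k|:\theta_k\ne0\}.$$

Given a viscosity $\nu>0$ and a noise intensity $\mu>0$, the equation with Stratonovich transport noise has the Itô form
$$
d\zeta=\big[(\nu+\mu)\Delta\zeta-\nabla\cdot(u\zeta)\big]dt+\sqrt{c_d\mu}\,\sum_{k,\alpha}\theta_k\,\sigma_{k,\alpha}\cdot\nabla\zeta\;dW^{k,\alpha},\qquad \zeta(0)=\zeta_0. \tag{1}
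$$
We treat two cases together:

* **Navier–Stokes:** $d=2$ and $u=\nabla^\perp\Delta^{-1}\zeta$.
* **Passive scalar:** $d\ge2$ and $u=0$.

The datum $\zeta_0\in L^2$ is deterministic and has mean zero. The equation preserves the mean. As in [1, Definitions 2.1 and 2.2], $\zeta$ denotes the global solution, an adapted process with paths in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$. Its existence and uniqueness are standard. Our argument applies to any solution in this class.

The main result of [1] is the following.

**Theorem A** (Agresti [1, Theorems 1.1 and 1.2]). *In either case, given $N\ge1$ and $\delta,\mu>0$, there are admissible $(\theta^\nu)_{\nu\in(0,1)}$ such that, for all mean-zero $\zeta_0$ with $\|\zeta_0\|_{H^\delta}\le N$,*
$$\liminf_{\nu\downarrow0}\ \nu\,\mathbf E\int_0^1\|\nabla\zeta^\nu\|^2dt\ \ge\ \tfrac12\big(1-e^{-\mu/(4\pi^2)}\big)\|\zeta_0\|^2 .$$

The scalar statement in [1] is written for $d\ge1$, but $c_d$ and the noise are defined only for $d\ge2$.

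We prove a stronger statement.

**Theorem 1.** *Let $\mu,N,T>0$ and $0<\eta<1-e^{-8\pi^2\mu T}$. There is $K=K(\mu,N,T,\eta)$ such that, in either case,*
$$\nu\,\mathbf E\int_0^T\|\nabla\zeta\|^2dt\ \ge\ \frac\eta2\,\|\zeta_0\|^2 \tag{2}$$
*for all $\nu>0$, all admissible $\theta$ with $\nu M(\theta)^2\ge K$, and all mean-zero $\zeta_0$ with $\|\zeta_0\|\le N$.*

*Consequently, every admissible family with $\nu M(\theta^\nu)^2\to\infty$ as $\nu\downarrow0$ satisfies*
$$\liminf_{\nu\downarrow0}\ \nu\,\mathbf E\int_0^T\|\nabla\zeta^\nu\|^2dt\ \ge\ \tfrac12\big(1-e^{-8\pi^2\mu T}\big)\|\zeta_0\|^2 \tag{3}$$
*for all $\mu,T>0$ and all mean-zero $\zeta_0\in L^2$.*

**Theorem 1 implies Theorem A.** Let $M_\nu$ be the least power of $2$ with $M_\nu\ge1/\nu$. Let $\theta^\nu$ be the $\ell^2$-normalized indicator of the finite nonempty set $\{k\in\mathbb Z^d:|k|=M_\nu\}$. Then $\nu M_\nu^2\to\infty$. Apply (3) with $T=1$ and note that $8\pi^2>1/(4\pi^2)$.

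For $d=2$ this noise has only the four modes $(\pm M_\nu,0)$ and $(0,\pm M_\nu)$, because $4\mid k_1^2+k_2^2$ forces $k_1$ and $k_2$ to be even.

Choosing $M_\nu\ge\sqrt{K/\nu}$ instead, (2) also gives the variants with $\inf_\nu$ in place of $\liminf$ [1, Propositions 3.6 and 4.6]. Their lower bound on $\|\zeta_0\|$ is not needed.

## 2. Previous work and what is new

**The known proof.** The proof in [1] builds on the scaling limit of Galeati [2] and Flandoli–Galeati–Luo [3]. As $\|\theta\|_{\ell^\infty}\to0$, solutions of (1) converge in negative Sobolev norms to a deterministic solution with viscosity $\nu+\mu$. Agresti upgrades this to convergence in $C([0,1];L^2)$. To do so he proves stochastic Meyers estimates from maximal $L^p$-regularity, solves a truncated equation in Besov spaces, proves tightness, identifies the limit, and removes the truncation.

I know of no other proof of Theorem A in the literature. One could be assembled from the quantitative scaling limit in [4, Theorem 1.1 and Remark 1.2] and monotonicity of the energy. That route would still rest on the mild formulation, stochastic convolution estimates and a stability estimate for Navier–Stokes.

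**Related results.** Luo–Tang–Zhao [5] prove enhanced dissipation for passive scalars by elementary means, with a prefactor of order $1/\nu$. Hofmanová–Pappalettera–Zhu–Zhu [6] obtain total dissipation with noise of unbounded intensity. For rough Kraichnan-type noise, anomalous dissipation is proved by Rowan [7] for scalars, and by Galeati–Luongo–Pappalettera [8] and Luo–Tang [9] for 2D vorticity. The last paper also proves a scaling limit in $L^\infty_tL^2_x$, using a weighted lattice Poincaré inequality. Rough noise can be chosen independently of $\nu$, but it has infinitely many modes and so is not admissible here.

**What is new.** The main contribution is the proof. It shows directly that
$$\mathbf E\big[\langle\zeta,(1-\ell^2\Delta)^{-1}\zeta\rangle+\varepsilon\|\zeta\|^2\big]$$
decays at almost the rate $8\pi^2\mu$. The solution is never compared with another solution. The statement also improves on Theorem A in three ways:

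1. One explicit family of noises works for all $\mu$, all $T$ and all mean-zero $L^2$ data. Smallness of $\|\theta\|_{\ell^\infty}$ is not required.
2. The constant in (3) is optimal (Proposition 3).
3. Noise frequencies of order $\nu^{-\beta}$ produce anomalous dissipation for every $\beta\ge\frac12$ (Theorem 1 and Proposition 2). This is the sufficiency half of a conjecture in [1, Section 1.2].

We do not address the necessity half of that conjecture, or the separate model with noise in the velocity equation in [1, Section 5].

**Credit for ingredients.** Itô's formula for negative Sobolev norms is an established tool for transport noise; see Coghi–Maurelli [10]. Filtered energy balances are classical [11], and in [8] the noise dominates the nonlinear flux in such a balance. Agresti–Butori–Luongo [12] use an energy that weights low and high modes differently to prove enhanced dissipation for a hyperviscous model with strong noise. Bounding a monotone energy by its time average is a device from the enhanced dissipation argument of [4].

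## 3. Proof of Theorem 1

We use two textbook facts.

* **Itô's formula for the squared norm** ([13, Theorem 4.2.5], after localization). Let $v$ be adapted with paths in $C_tL^2\cap L^2_tH^1$. Suppose $dv=f\,dt+\sum_jg_j\,dB^j$, where the $B^j$ are finitely many independent real Brownian motions, and $f\in L^2_tH^{-1}$ and $g_j\in L^2_tL^2$ a.s. are progressively measurable. Then
$$d\|v\|^2=\Big(2\langle f,v\rangle+\sum_j\|g_j\|^2\Big)dt+2\sum_j\langle g_j,v\rangle\,dB^j.$$
* **Ladyzhenskaya's inequality.** There is an absolute constant $L$ such that $\|v\|_{L^4}^2\le L\|v\|\,\|\nabla v\|$ for all mean-zero $v\in H^1(\mathbb T^2;\mathbb R^2)$.

### Step 1. The energy and the filtered energy

Let $A$ be a Fourier multiplier whose symbol is even and takes values in $[0,1]$. Put $w=A\zeta$. Itô's formula for $v=A^{1/2}\zeta$ gives
$$
d\langle\zeta,w\rangle=\Big[-2(\nu+\mu)\langle\nabla\zeta,\nabla w\rangle+2\langle\zeta,u\cdot\nabla w\rangle+I\Big]dt+dm, \tag{4}
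$$
where $m$ is a local martingale and
$$I=2c_d\mu\sum_{k,\alpha}\theta_k^2\,\|A^{1/2}(\sigma_{k,\alpha}\cdot\nabla\zeta)\|^2 .$$
The factor $2$ in $I$ comes from pairing $k$ with $-k$: if $W=B+iB'$, then $g\,dW+\bar g\,d\overline W=2\operatorname{Re}g\,dB-2\operatorname{Im}g\,dB'$.

First take $A=\mathrm{Id}$. The nonlinear term and $m$ vanish because all the vector fields are divergence free. By the symmetry of $\theta$,
$$\sum_{k,\alpha}\theta_k^2\,a_{k,\alpha}\otimes a_{k,\alpha}=\sum_k\theta_k^2\Big(\mathrm{Id}-\frac{k\otimes k}{|k|^2}\Big)=\frac1{c_d}\mathrm{Id},$$
so $I=2\mu\|\nabla\zeta\|^2$. This gives the usual pathwise balance
$$\|\zeta(t)\|^2+2\nu\int_0^t\|\nabla\zeta\|^2ds=\|\zeta_0\|^2. \tag{5}$$
In particular, $\|\zeta(t)\|$ is nonincreasing and at most $N$. For any $A$ as above, $|\langle w,\sigma_{k,\alpha}\cdot\nabla\zeta\rangle|\le N\|\nabla\zeta\|$. Hence, by (5), $m$ has bounded quadratic variation and is a true martingale.

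Now fix $\ell,\varepsilon>0$ such that
$$\kappa:=\mu-LN\ell>0,\qquad \varepsilon\,\ell^2\,\nu M^2\ge\mu . \tag{6}$$
Take $A=(1-\ell^2\Delta)^{-1}$, so that $\zeta=w-\ell^2\Delta w$. Define
$$Y=\|\zeta\|^2,\qquad X=\langle\zeta,w\rangle,\qquad D=\langle\nabla\zeta,\nabla w\rangle=\|\nabla w\|^2+\ell^2\|\Delta w\|^2 .$$
These quadratic forms have Fourier weights $1$, $\frac1{1+\ell^2s}$ and $\frac s{1+\ell^2s}$, where $s=4\pi^2|n|^2$. Since $\zeta$ has mean zero, only $s\ge\lambda:=4\pi^2$ occurs. Therefore
$$0\le X\le Y=X+\ell^2D\le(\lambda^{-1}+\ell^2)D. \tag{7}$$

### Step 2. The Itô term is controlled by the viscous dissipation

The Gram determinant $|n|^2|k|^2-(n\cdot k)^2$ is unchanged when $k$ is replaced by $n+k$. So for $|k|\ge M$,
$$\sum_\alpha(a_{k,\alpha}\cdot n)^2=\frac{|n|^2|k|^2-(n\cdot k)^2}{|k|^2}\le\frac{|n|^2\,|n+k|^2}{M^2}.$$
The operator $\sigma_{k,\alpha}\cdot\nabla$ sends the mode $n$ to the mode $n+k$. Thus
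$$
\sum_\alpha\|A^{1/2}(\sigma_{k,\alpha}\cdot\nabla\zeta)\|^2
=\sum_n\frac{4\pi^2\sum_\alpha(a_{k,\alpha}\cdot n)^2}{1+4\pi^2\ell^2|n+k|^2}\,|\hat\zeta(n)|^2
\le\frac{\|\nabla\zeta\|^2}{4\pi^2\ell^2M^2}.
$$
Using $\sum_k\theta_k^2=1$, $c_d\le2$ and (6), we obtain
$$I\le 2\varepsilon\nu\|\nabla\zeta\|^2. \tag{8}$$

### Step 3. The nonlinear term is controlled by $D$

For passive scalars this term is zero. For Navier–Stokes, at almost every time $\zeta\in H^1$, so $u\in H^2$ and $w\in H^3$. Integrating by parts and using $\nabla\cdot u=0$,
$$\langle\zeta,u\cdot\nabla w\rangle=-\ell^2\langle\Delta w,u\cdot\nabla w\rangle=\ell^2\sum_{i,j}\int\partial_iu_j\,\partial_iw\,\partial_jw\,dx .$$
We have $\|\nabla u\|=\|\zeta\|\le N$ and $\|\nabla^2w\|=\|\Delta w\|$. Hölder's and Ladyzhenskaya's inequalities give
$$|\langle\zeta,u\cdot\nabla w\rangle|\le N\ell^2\|\nabla w\|_{L^4}^2\le LN\ell^2\|\nabla w\|\,\|\Delta w\|\le LN\ell\,D. \tag{9}$$

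### Step 4. Conclusion

Write $\bar X,\bar Y,\bar D$ for the expectations, and put $F=\bar X+\varepsilon\bar Y$. By (8) and (9), the drift in (4) is bounded by a constant times $\|\nabla\zeta\|^2$. So $F$ is absolutely continuous, by (5).

Add $\varepsilon$ times the differential of (5) to (4), and take expectations. The term $-2\varepsilon\nu\|\nabla\zeta\|^2$ absorbs $I$ by (8). With (9), we are left with
$$F'\le-2\kappa\bar D\qquad\text{for a.e. }t. \tag{10}$$

By (7), $F\le(1+\varepsilon)\bar Y\le(1+\varepsilon)(\lambda^{-1}+\ell^2)\bar D$. Grönwall's lemma gives
$$F(t)\le(1+\varepsilon)\,e^{-rt}\,\|\zeta_0\|^2,\qquad r=\frac{2\kappa}{(1+\varepsilon)(\lambda^{-1}+\ell^2)} .$$

To return from $F$ to $\bar Y$, note that (7) and (10) give
$$\bar Y=\bar X+\ell^2\bar D\le F-\frac{\ell^2}{2\kappa}F'.$$
For $\ell\le T$, average this inequality over $[T-\ell,T]$. Both $\bar Y$ and $F$ are nonnegative and nonincreasing, so
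$$
\mathbf E\|\zeta(T)\|^2\le\Big(1+\frac\ell{2\kappa}\Big)F(T-\ell)\le\Big(1+\frac\ell{2\kappa}\Big)(1+\varepsilon)\,e^{-r(T-\ell)}\,\|\zeta_0\|^2 . \tag{11}
$$

Finally, take $\varepsilon=\ell$. As $\ell\downarrow0$, we have $\kappa\to\mu$, and the factor multiplying $\|\zeta_0\|^2$ in (11) tends to $e^{-8\pi^2\mu T}<1-\eta$. Fix $\ell=\ell(\mu,N,T,\eta)\le T$ so small that $\kappa>0$ and this factor is at most $1-\eta$. Set $K=\mu\ell^{-3}$.

If $\nu M^2\ge K$, then (6) holds, and so $\mathbf E\|\zeta(T)\|^2\le(1-\eta)\|\zeta_0\|^2$. By (5), this is (2). Letting $\nu\downarrow0$ and then $\eta\uparrow1-e^{-8\pi^2\mu T}$ gives (3). ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 4. Two complements

Neither result below is needed for Theorem A. The first covers noise at any fixed multiple of the dissipation wavenumber $\nu^{-1/2}$.

**Proposition 2.** *For all $c,\mu,N,T>0$ there is $\eta>0$ such that (2) holds for all $\nu>0$, all admissible $\theta$ with $\nu M(\theta)^2\ge c$, and all mean-zero $\zeta_0$ with $\|\zeta_0\|\le N$.*

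*Proof.* Take $\ell$ small and $\varepsilon=\mu/(c\ell^2)$, so that (6) holds. Put
$$H=\|\zeta_0\|^2-\bar Y(T),\qquad R=\|\zeta_0\|^2+\varepsilon H,\qquad b=\frac{\kappa}{\lambda^{-1}+\ell^2}.$$
Integrating (10) gives $\bar X(t)+2\kappa\int_0^t\bar D\,ds\le R$ for $t\le T$. By (7) and monotonicity, $\kappa\bar D\ge b\,\bar Y(T)$ on $[0,T]$. Hence
$$\bar X(t)\le R-2bt\,\bar Y(T),\qquad \int_0^T\bar D\,dt\le\frac R{2\kappa}.$$
Averaging $\bar Y(T)\le\bar X(t)+\ell^2\bar D(t)$ over $[0,T]$ now gives
$$p\,\bar Y(T)\le qR,\qquad\text{where } p=1+bT,\quad q=1+\frac{\ell^2}{2\kappa T}.$$
This rearranges to
$$H\ge\frac{p-q}{p+q\varepsilon}\,\|\zeta_0\|^2 .$$
As $\ell\downarrow0$, we have $p\to1+\lambda\mu T$ and $q\to1$. Fix $\ell$ with $p>q$ and apply (5). ∎

**Proposition 3.** *Suppose $\nu M(\theta^\nu)^2\to\infty$ and $\zeta_0=\cos2\pi x_1$. Then the limit in (3) exists and equality holds.*

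*Proof.* Apply (4) with $A=(-\Delta)^{-1}$, extended by zero on constants. Then $\langle\nabla\zeta,\nabla w\rangle=\|\zeta\|^2$ and $I\ge0$. Also $u\cdot\nabla w=0$, since $u=-\nabla^\perp w$ or $u=0$. Finally $\lambda\langle\zeta,w\rangle\le\|\zeta\|^2$, with equality at $t=0$. Therefore
$$\bar Y(T)\ge\|\zeta_0\|^2-2\lambda(\nu+\mu)\int_0^T\bar Y(t)\,dt .$$
By (3) and (5), $\limsup_{\nu\downarrow0}\bar Y(t)\le e^{-2\lambda\mu t}\|\zeta_0\|^2$ for every $t>0$. Since $\bar Y\le\|\zeta_0\|^2$, the reverse Fatou lemma gives
$$\liminf_{\nu\downarrow0}\bar Y(T)\ge\Big(1-2\lambda\mu\int_0^Te^{-2\lambda\mu t}dt\Big)\|\zeta_0\|^2=e^{-2\lambda\mu T}\|\zeta_0\|^2 .$$
So $\bar Y(T)\to e^{-8\pi^2\mu T}\|\zeta_0\|^2$, and (5) finishes the proof. ∎
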